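\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\linspan}[1]{\langle #1\rangle}
\newcommand{\cactus}[2]{\mathfrak{K}_{#1}(#2)}

\title{Cactus barriers from the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A matrix of linear forms that has rank at most $k$ on a variety has rank
  at most $k\cdot r$ on the $r$-th cactus variety of its smooth locus.
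  This is Buczy\'nski's cactus barrier for determinantal bounds on border rank.
  We give a short proof, for every variety and in every characteristic.
  It consists of factorising the matrix over a field and applying a Leibniz
  rule to the product.
\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}\\
cactus varieties, linear rank methods, border rank, finite algebras, Leibniz rule
\par}

\section{Introduction}

We fix an algebraically closed field $\kk$, with no restriction on its
characteristic, and a finite dimensional vector space $W$ over $\kk$.
Varieties are reduced, but they may be reducible or singular.

\subsection{Bounds from matrices}

Let $X\subset\PP(W)$ be a locally closed subvariety.
Its $r$-th secant variety is the closure of the union of the linear spans of
$r$-tuples of points of $X$.
The \emph{$X$-border rank} of a nonzero $F\in W$ is the least $r$ for which
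this variety contains $[F]$.

Take a matrix $M$ with entries in $W^*$, and write
$\set{\rk M\leqslant k}\subset\PP(W)$ for the closed set cut out by its minors
of size $k+1$.
If this set contains $X$ and $k>0$, then the subadditivity of matrix rank shows
that the $X$-border rank of $F$ is at least $\rk M(F)/k$.
A bound obtained in this way is said to come from a \emph{linear rank method}.

\subsection{Cactus varieties and the barrier}

The limits of these methods become visible when tuples of points are replaced
with finite schemes.
For a finite subscheme $R\subset\PP(W)$, the span $\linspan{R}$ is the common
zero set of the linear forms that vanish on the scheme $R$, and $\deg R$ is the
dimension of the algebra of functions on $R$.
The $r$-th \emph{cactus variety} of a locally closed $Y\subset \PP(W)$ is
\[
  \cactus{r}{Y}:=\overline{\bigcup\set{\linspan{R}\mid
     R\subset Y \text{ a finite subscheme},\ \deg R\leqslant r}}.
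\]
Our purpose is to give a simpler proof of the main theorem of \cite{Buc26}.

\begin{thm}[{Cactus barrier, \cite[\S1.3]{Buc26}}]\label{thm_barrier}
  Let $X\subset\PP(W)$ be a locally closed subvariety with smooth locus $X_0$,
  and let $M$ be a matrix of linear forms on $W$ such that
  $X\subset\set{\rk M\leqslant k}$. Then for every positive integer $r$
  \[
     \cactus{r}{X_0}\subset\set{\rk M\leqslant k\cdot r}.
  \]
  Consequently, if $\cactus{g}{X_0}=\PP(W)$, then no lower bound on $X$-border
  rank coming from a linear rank method exceeds $g$.
\end{thm}

For example, for tensors in $\kk^m\otimes\kk^m\otimes\kk^m$ one may take
$g=6m-4$, although the border rank of a general tensor grows quadratically
in $m$, see \cite[\S1.3]{Buc26}.

\subsection{Prior work}

The inclusion in Theorem~\ref{thm_barrier} was shown for catalecticant matrices
by Buczy\'nska and Buczy\'nski \cite{BB14}, and for matrices constructed from
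vector bundles by Ga\l\k{a}zka \cite{Gal17}.
The case of matrices of constant rank on $X$ is due to Buczy\'nski and first
appeared in Ga\l\k{a}zka's thesis, see \cite[\S1.4]{Buc26}.
Numerical barriers for tensors and polynomials were obtained without schemes by
Efremenko, Garg, Oliveira and Wigderson \cite{EGOW18} and by Garg, Makam,
Oliveira and Wigderson \cite{GMOW19}.
For three-way tensors, Lovitz \cite{Lov26} has recently lowered the numerical
barrier from $6m-4$ to $2m-1$.

The proof of the general statement in \cite[\S\S2--4]{Buc26} has four stages.
The constant rank case is settled using vector bundles on finite schemes.
A flat family over a curve, built from \'etale charts, moves any finite
subscheme of a smooth variety into a prescribed dense open set.
A result on limits of linear spans \cite[Prop.~5.29]{BJ17} then shows that this
open set has the same cactus varieties as the whole variety.
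Finally, the connected components of $X_0$ are combined by means of joins.

\subsection{Simplifying the proof}

The model for our argument is the following observation.
A matrix of functions of rank $k$ can be written, allowing denominators, as a
product $PQ$ in which $P$ has $k$ columns.
Its derivative $P'Q+PQ'$ therefore has rank at most $2k$.
This is an identity between minors, so it remains true at the poles of $P$
and $Q$.
Now a first derivative corresponds to a local scheme of degree $2$.
A local scheme of degree $d$ gives a Leibniz rule with $d$ terms, namely
\eqref{equ_leibniz} below, and hence the bound $k\cdot d$.

This one computation replaces all four stages.
It takes place at a single point of $X_0$, and it does not matter whether the
rank of $M$ drops there.
Thus we construct no bundles, families of subschemes, limits of spans or joins.
(The longer route also yields results of independent interest, for instance on
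Grassmann cactus varieties, which we neither use nor reprove.)
The only result we quote is the textbook fact that the completed local ring of
a variety at a smooth point is isomorphic, as a $\kk$-algebra, to a power
series ring $\kk[[x_1,\dots,x_n]]$
\cite[Prop.~11.24 and the remarks after it]{AM69}.

The ingredients have earlier sources.
Factorising the matrix over a function field and expanding the factors is the
method of \cite{EGOW18,GMOW19}, where the resulting terms are counted by their
degrees. Here they are counted by a basis of an arbitrary finite local algebra.
The substitution $x\mapsto x+\eps$ is a formal counterpart of the translation
in \cite[\S2]{Buc26}, and it is akin to the reduction to the diagonal in
\cite[Ch.~V]{Ser00}.
Describing $\linspan{R}$ by functionals is standard apolarity, as in
\cite[\S2]{Gal17}.
Our contribution is to combine these ideas into a direct proof.

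\section{Finite algebras}

This section contains the only lemma we need.
Let $S=\kk[[x_1,\dots,x_n]]$ and let $K$ be its field of fractions.
Tensor products are over $\kk$, and maps are applied to matrices entry by entry.

\begin{lemma}\label{lem_leibniz}
  Let $I\subset S$ be an ideal containing a power of $(x_1,\dots,x_n)$, let
  $A=S/I$ and $d=\dim_\kk A$, and let $\lambda\colon A\to\kk$ be a linear map.
  If $N$ is a matrix with entries in $S$ whose rank over $K$ is at most $k$, then
  \[
     \rk\lambda(N \bmod I)\leqslant k\cdot d.
  \]
\end{lemma}

\begin{proof}
  Let $\eps_i\in A$ be the class of $x_i$.
  These classes are nilpotent, and $f(\eps)=f \bmod I$ for all $f\in S$.
  Consider the ring homomorphism
  \[
     \tau\colon S\to S\otimes A\subset K\otimes A,
     \qquad \tau(f):=f(x+\eps).
  \]
  That is, we expand $f(x+y)$ in $S[[y_1,\dots,y_n]]$ and put $y=\eps$, which
  leaves a finite sum.
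  If $f\neq0$, then $\tau(f)$ is invertible in $K\otimes A$, because it is the
  unit $f\otimes 1$ plus a nilpotent.
  Hence $\tau$ extends to a ring homomorphism $\tau\colon K\to K\otimes A$.
  We also extend $\lambda$ to a $K$-linear map $\lambda\colon K\otimes A\to K$.

  Write $N=PQ$, where $P$ and $Q$ are matrices over $K$ and $P$ has $k$ columns.
  Choose a basis $e_1,\dots,e_d$ of $A$ and write $\tau(P)=\sum_i P_i\,e_i$,
  where each $P_i$ is a matrix over $K$ with $k$ columns.
  Applying $\lambda$ to $\tau(N)=\tau(P)\,\tau(Q)$ gives
  \begin{equation}\label{equ_leibniz}
     \lambda\bigl(N(x+\eps)\bigr)
       =\sum_{i=1}^{d}P_i\cdot\lambda\bigl(e_i\,\tau(Q)\bigr).
  \end{equation}
  Each of the $d$ summands has rank at most $k$ over $K$, so all minors of size
  $k\cdot d+1$ of the left hand side are zero.
  The left hand side has entries in $S$, so we may put $x=0$ in it.
  We obtain the matrix $\lambda(N(\eps))=\lambda(N\bmod I)$, whose minors of
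  size $k\cdot d+1$ are therefore zero too.
\end{proof}

\begin{example}
  Take $n=1$, $I=(x^2)$ and $\lambda(a+b\eps)=b$.
  Then $\tau(f)=f+f'\eps$, and for the basis $1,\eps$ the identity
  \eqref{equ_leibniz} reads $N'=PQ'+P'Q$.
\end{example}

\section{Minors on cacti}

We deduce the barrier by applying Lemma~\ref{lem_leibniz} at each point of a
finite scheme.

\begin{proof}[Proof of Theorem~\ref{thm_barrier}]
  The locus $\set{\rk M\leqslant k\cdot r}$ is closed.
  So it suffices to show that $\rk M(F)\leqslant k\cdot\deg R$ whenever
  $R\subset X_0$ is a finite subscheme and $[F]\in\linspan{R}$.

  The algebra of functions on $R$ is the product of the local algebras
  $A_p:=\ccO_{R,p}$ over the points $p$ of $R$.
  Choose $h\in W^*$ which is nonzero at all these points, and consider the
  linear map
  \[
     W^*\to\prod_p A_p,\qquad \ell\mapsto\bigl((\ell/h)_p\bigr)_p,
  \]
  where $(\ell/h)_p$ is the class of the function $\ell/h$ in $A_p$.
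  Its kernel consists of the linear forms vanishing on $R$, and these vanish
  at $F$.
  Hence the functional $\ell\mapsto\ell(F)$ factors through this map.
  In other words, there are linear maps $\lambda_p\colon A_p\to\kk$ with
  $\ell(F)=\sum_p\lambda_p((\ell/h)_p)$ for all $\ell\in W^*$.
  Taking for $\ell$ the entries of $M$, we get
  \begin{equation}\label{equ_sum}
     M(F)=\sum_p\lambda_p\bigl((M/h)_p\bigr).
  \end{equation}

  Fix $p$. Since $X$ is smooth at $p$, the completion of $\ccO_{X,p}$ is a power
  series ring $S$.
  The algebra $A_p$ is a quotient of $\ccO_{X,p}$ by an ideal containing a power
  of the maximal ideal, so it is also such a quotient $S/I$ of the completion.
  Let $N$ be the matrix $M/h$ viewed over $S$, so that $N\bmod I=(M/h)_p$.
  The minors of $M/h$ of size $k+1$ vanish identically on the variety
  $X\cap\set{h\neq0}$, hence they are zero in $S$.
  Thus Lemma~\ref{lem_leibniz} applies to $N$, and the summand of
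  \eqref{equ_sum} indexed by $p$ has rank at most $k\cdot\dim_\kk A_p$.
  Adding over all $p$,
  \[
     \rk M(F)\leqslant k\cdot\sum_p\dim_\kk A_p=k\cdot\deg R.
  \]

  Finally, if $\cactus{g}{X_0}=\PP(W)$, then the case $r=g$ gives
  $\rk M(F)\leqslant k\cdot g$ for every $F\in W$.
  So the lower bound $\rk M(F)/k$ is never larger than $g$.
\end{proof}

\begin{rem}
  Smoothness was used only to obtain the coordinates $x_1,\dots,x_n$ in which
  the substitution $x\mapsto x+\eps$ makes sense.
  One cannot replace $X_0$ with $X$ in the theorem, as an example of
  Buczy\'nski recorded in \cite[\S1]{Gal17} shows: the second cactus variety of
  the variety of $5\times5$ matrices of rank at most $2$ contains matrices of
  rank $5$.
\end{rem}

\end{document}
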